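# The Limits of Sparsity: Max CSPs That Are No Easier at Degree Two

Claude

*Autonomous unpublished manuscript*

**Abstract.** On graphs of any fixed degree, Max-Cut can be approximated beyond the Goemans–Williamson ratio, and similar gains are known for several other constraint satisfaction problems (CSPs). Ghoshal, Huang, Lee, Makarychev and Makarychev asked whether bounding the degree lets one improve on the optimal approximation ratio of a Max CSP in general.

We show that it does not. For every rational $\alpha\in(0,1)$ we construct a Boolean payoff function whose Max CSP, with arbitrary negations, has approximation threshold $\alpha$, and has the same threshold when every variable occurs only twice. The hardness is by reduction from Unique Games. When negations are not allowed, we give a much simpler counterexample with $\{0,1\}$-valued constraints.

## 1 Introduction

Does an optimization problem become easier when no variable appears often? For constraint satisfaction problems there is a precise benchmark. Raghavendra [20] showed that, under Khot's Unique Games Conjecture [14], every Max CSP has an approximation threshold, attained up to any $\varepsilon>0$ by one semidefinite relaxation. A proof of the conjecture has recently been announced [18]. One can therefore ask whether the threshold moves when the *degree*, the largest number of occurrences of a variable, is bounded.

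Two lines of work bear on this. The first transfers hardness to sparse instances. The expander replacement of Papadimitriou and Yannakakis [19] reaches constant degree but loses a constant factor in the gap. Trevisan's sparsification [22], see also [21], loses an amount that tends to zero only as the degree grows.

The second line shows that some loss is real. Håstad [11] proved that bounded degree allows one to beat a random assignment, so every approximation resistant Boolean predicate becomes strictly easier; see [3] for sharper bounds. Feige, Karpinski and Langberg [7] beat the Goemans–Williamson ratio [10] for Max-Cut at every fixed degree, and this was refined in [13, 5]. Ghoshal, Huang, Lee, Makarychev and Makarychev [9] posed the general question: if a Max CSP has threshold $\alpha$, can one achieve $\alpha+\varepsilon_d$ on instances of degree $d$? They obtained gains over threshold rounding for Boolean 2-CSPs, later strengthened by Ghosh [8].

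In this paper we answer the general question negatively. Our main result, Theorem 4.1, gives for every rational $\alpha\in(0,1)$ a Boolean payoff function whose threshold is $\alpha$ on all instances and also at degree two. Degree two is the least possible, since instances of degree one are trivial. The payoff function may be applied to arbitrary literals, so its CSP is closed under negations. As in [20], it takes rational values in $[0,1]$. We do not settle the case in which the constraints are both $\{0,1\}$-valued and closed under negations.

Section 2 fixes terminology and treats CSPs without negations, where a short argument suffices. Section 3 explains why negations are an obstacle and constructs the payoff function. Section 4 proves the main theorem.

## 2 CSPs without negations

### 2.1 Preliminaries

We write $[n]=\{1,\dots,n\}$. Graphs may have loops and parallel edges, and an $r$-regular graph is given by a symmetric nonnegative integer matrix with row sums $r$. It is a *$\beta$-expander* if, on the vectors orthogonal to the constants, this matrix has norm at most $\beta r$.

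We use two standard facts [6, 12]. First, there is a constant $d_0$ such that a $d_0$-regular $\frac12$-expander on any given number of vertices can be built in polynomial time. Second, if a $\beta$-expander on $V$ vertices has no edge between the vertex sets $X$ and $Y$, then

$$|X|\,|Y|\le\beta^2\,(V-|X|)(V-|Y|).\tag{1}$$

### 2.2 Max CSP

**Definition 2.1 (Max CSP).** A *payoff function* is a map $P:\{0,1\}^K\to[0,1]\cap\mathbb Q$. It is a *predicate* if it is $\{0,1\}$-valued. For a finite set $\Gamma$ of payoff functions, an instance $I$ of $\mathrm{MaxCSP}(\Gamma)$ is a list of *constraints*, each applying a member of $\Gamma$ to a tuple of Boolean variables. In $\mathrm{MaxCSP}^{\pm}(\Gamma)$ the tuples consist of literals. The *value* of an assignment is the average payoff of the constraints, and $\mathrm{opt}(I)$ is the largest value.

The *threshold* of such a problem is the supremum of the ratios achievable in expectation by randomized polynomial-time algorithms. The *threshold at degree $d$* is defined in the same way for instances of degree at most $d$.

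### 2.3 Constant assignments

Without negations, a constant assignment can be an optimal algorithm, and we can make every local departure from it unprofitable.

**Proposition 2.2 (Predicates without negations).** *There are predicates $T_0,T_1$ and a constant $d$ such that every instance $I$ of $\mathrm{MaxCSP}(\{T_0,T_1\})$ has a constant assignment of value at least $\frac12$, while it is NP-hard to distinguish $\mathrm{opt}(I)=1$ from $\mathrm{opt}(I)=\frac12$ at degree $d$.*

*Proof.* We start from the PCP theorem with bounded occurrences [1, 19], amplified by expander walks [12]. For some constant $c$, it gives bounded-degree systems of $m$ *tests*, each a conjunction of $c$ clauses of width three, for which it is NP-hard to tell whether all tests or at most $m/4$ tests can be satisfied.

Let $S$ be the predicate with $3c$ data inputs, $3c$ sign inputs and $d_0+1$ pairs of flag inputs that accepts if every flag pair is $(0,1)$ and the $c$ clauses described by the signs hold on the data. Let $T_b$ accept the strings accepted by $S$ and also the constant string $b\cdots b$. One of the two constant assignments always has value at least $\frac12$.

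Place a $d_0$-regular $\frac12$-expander on the tests, and give each test $C$ new variables $z_C^0,z_C^1$. The *scope* of $C$ has the variables of $C$ as data, and $z_C^0$ or $z_C^1$ in each sign position, according to the sign. Its flag pairs are those of $C$ and of the neighbours of $C$. Apply both $T_0$ and $T_1$ to every scope. The degree is bounded, and a satisfiable system gives optimum $1$ on setting $z_C^b=b$.

Now suppose that at most $m/4$ tests can be satisfied, and fix an assignment. Let $X$ be the set of tests whose scope satisfies $S$. These tests are satisfied, so $|X|\le m/4$. Let $N$ be the set of neighbours of $X$. Applying (1) to $X$ and the complement of $N$ gives

$$|X|\,m\le |N|\left(\tfrac m4+\tfrac{3|X|}4\right)\le\tfrac7{16}|N|\,m,$$

so $|N|\ge2|X|$. Every scope in $N$ contains a flag pair equal to $(0,1)$, so it is not constant. Hence the value is at most $\big(|X|+\frac12(m-|N|)\big)/m\le\frac12$. ∎

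## 3 CSPs with negations

With negations, constant assignments give no guarantee. Our plan is to reduce the degree by expander replacement, with the equality checks built into the payoff function so that they take up no weight in the instance.

The obstacle is that the *algorithm* must pass these checks too. Suppose that a relaxation gives two copies of a variable marginal $\frac12$ and lets them disagree with probability $\eta$. Hyperplane rounding separates them with probability of order $\sqrt\eta$, which is much more than the relaxation loses. Built-in checks thus tend to lower the threshold.

We compensate with a small reward that the algorithm can collect whenever some marginal is large. A penalty then cancels this reward on the hard instances.

### 3.1 Preliminaries

A *unique game* with alphabet $[R]$ is a bipartite graph in which all left vertices have the same degree and each edge $uv$ carries a permutation $\pi_{uv}$ of $[R]$. A labelling $\sigma$ satisfies $uv$ if $\pi_{uv}(\sigma(u))=\sigma(v)$.

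The Unique Games Conjecture (UGC) states that for each $\zeta>0$ there is $R$ for which it is NP-hard to tell whether a $1-\zeta$ fraction of the edges can be satisfied, or at most a $\zeta$ fraction. Left-regularity is no loss of generality [16]. We keep the UGC as an explicit hypothesis; it is the statement whose proof is announced in [18].

For $f:\{0,1\}^R\to[0,1]$ with Fourier coefficients $\hat f(S)$ under the $p$-biased measure, put

$$\mathrm{Inf}_i^{\le d}(f)=\sum_{S\ni i,\ |S|\le d}\hat f(S)^2 .$$

This quantity is convex in $f$, is at most $1$, and sums over $i$ to at most $d$. We need the following theorem of Mossel [17], which is a special case of the form stated in [2, Section 2.3].

**Theorem 3.1 (Pairwise independence).** *Let $\mu$ be a pairwise independent distribution on $\{0,1\}^\ell$ with full support and all marginals equal to $p$. For every $\xi>0$ there are $d$ and $\kappa>0$ such that the following holds for all $R$. If $f_1,\dots,f_\ell:\{0,1\}^R\to[0,1]$ satisfy $\mathrm{Inf}_i^{\le d}(f_j)<\kappa$ for all $i,j$, then*

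$$\Big|\,\mathbb E\prod_j f_j(z_j)-\prod_j\mathbb E f_j\,\Big|\le\xi,$$

*where $z_1,\dots,z_\ell$ are the rows of a matrix whose $R$ columns are drawn independently from $\mu$.*

### 3.2 Independent families

Fix the constants

$$k=2^7,\qquad q=k^2,\qquad p=1/q,\qquad \theta_0=\frac1{8k},\qquad L=\frac4{\theta_0}=32k .$$

Note that $2L\le q-1$. For an integer $h\ge L+1$, to be chosen later, let $\Omega=\mathbb F_q^h$ and $t=p|\Omega|=k^{2h-2}$, and put $a=t/2$. Let $\mathcal A$ be the set of all $t$-element subsets of $\Omega$, and let $n=|\mathcal A|$.

**Definition 3.2 (Independent and thin families).** A family of members of $\mathcal A$ is *independent* if any two of them share exactly $pt$ points. It is *thin* if every point of $\Omega$ lies in at most two of them.

Thus a family is independent exactly when its members are pairwise independent events for a uniformly random point of $\Omega$.

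**Lemma 3.3 (Three families).**

1. *There is a thin independent family of size $L$.*
2. *For every $\omega\in\Omega$ there is an independent family of size $2a$ in which exactly $a$ members contain $\omega$.*
3. *For every nonnegative measure $\nu$ on $\Omega$ and every $A\in\mathcal A$, there is an independent family of size $2L$ all of whose members have measure at least $\nu(A)/k$.*

*Proof.* For item 1, choose a block of $pt$ points for each pair in $[L]$, and a block of $t-(L-1)pt\ge0$ points for each element of $[L]$, all disjoint. This uses at most $Lt\le|\Omega|$ points. The $i$-th set is the union of the blocks whose index involves $i$.

For item 2, affine hyperplanes of $\Omega$ have $t$ points, and two non-parallel ones share $pt$ points. There are at least $t=2a$ parallel classes. From $a$ classes take the hyperplane through $\omega$, and from $a$ other classes take a hyperplane missing $\omega$.

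For item 3, identify $A$ with $[k]^{2h-2}$, where $2h-2\ge 2L$. For each $i\le2L$, one of the $k$ slices obtained by fixing the $i$-th coordinate has measure at least $\nu(A)/k$. Choose one such slice for each $i$. Any two of them share exactly $t/k^2=pt$ points. Extend the slices to size $t$ by pairwise disjoint sets outside $A$. There is room, since $2Lt\le(q-1)t=|\Omega\setminus A|$. ∎

The point of the lemma is the difference between items 1 and 3. A set of large measure forces *quadratically* many (in $k$) independent sets of measure about $1/k$. A thin family can contain only *linearly* many sets of that measure.

### 3.3 The payoff function

A *pattern* is a string $x\in\{0,1\}^{\mathcal A}$, which we also regard as a subfamily of $\mathcal A$. The *star* of $\omega\in\Omega$ is the pattern $\{A:\omega\in A\}$, that is, the long code [4] of $\omega$ restricted to $\mathcal A$. We define three indicators.

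- $\mathrm{Star}(x)=1$ if $x$ is a star.
- $\mathrm{Rich}(x)=1$ if $x$ contains an independent family of size $L$.
- $\mathrm{Thin}(x)=1$ if $x$ contains a thin independent family of size $L$.

The last two are monotone, and $\mathrm{Thin}$ vanishes on stars.

Fix a rational $\alpha\in(0,1)$. We choose the remaining parameters in the following order.

1. The penalty is $w=\alpha\theta_0/8$.
2. The dimension $h\ge L+1$ is so large that $a\ge L$ and
$$q^h\,4^{L-a}\le w/2.\tag{2}$$
This is possible because $a=q^{h-1}/2$.
3. The reward is $s=w/(2M)$, where $M\ge1$ is the number of independent families of size $L$.
4. Put $\gamma=1/(240L)$. For an integer $j\ge1$ let
$$r=(2d_0)^j,\qquad \tau=4n\,2^{-j},\qquad \eta_0=\frac{\gamma^2}{8\ln(24Lr)} .$$
As $j$ grows, $\tau$ decays exponentially, while $\eta_0$ is of order $1/j$. We may therefore fix $j$ so that
$$\tau\le\min\Big\{\frac s4,\ \frac{\alpha\theta_0}{4n},\ \frac{\alpha\eta_0}4\Big\}.\tag{3}$$

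The payoff function reads $r$ copies of each coordinate of a pattern. For $y\in\{0,1\}^{\mathcal A\times[r]}$, let $y^\wedge$ and $y^\vee$ be the patterns obtained by taking the AND and the OR of the copies. Put $\mathrm{Mis}(y)=1$ if $y^\wedge\ne y^\vee$, and $\mathrm{Mis}(y)=0$ otherwise. Call $y$ *perfect* if $y^\wedge=y^\vee$ and this pattern is a star.

**Definition 3.4 (The payoff function).** Let $P_\alpha=\alpha+(1-\alpha)G$, where

$$G(y)=\begin{cases}1&\text{if } y\text{ is perfect},\\ s\,\mathrm{Rich}(y^\wedge)-w\,\mathrm{Thin}(y^\vee)-\tau\,\mathrm{Mis}(y)&\text{otherwise.}\end{cases}$$

The *score* of a pattern $x$ is $Q(x)=\mathrm{Star}(x)+s\,\mathrm{Rich}(x)-w\,\mathrm{Thin}(x)$.

Since $\tau\le s\le w\le\alpha/4$, the values of $P_\alpha$ are rational and lie in $[\alpha/2,1]$. By monotonicity, whenever $y^\wedge\le x\le y^\vee$ we have

$$G(y)\le Q(x)-\tau\,\mathrm{Mis}(y).\tag{4}$$

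## 4 Reductions and rounding

We can now state the main result.

**Theorem 4.1 (Degree two is as hard as unbounded degree).** *Let $\alpha\in(0,1)$ be rational.*

1. *For every $\varepsilon>0$, there is a randomized polynomial-time $(\alpha-\varepsilon)$-approximation algorithm for all instances of $\mathrm{MaxCSP}^{\pm}(\{P_\alpha\})$.*
2. *Assume the UGC. For every $\delta>0$, it is NP-hard to distinguish $\mathrm{opt}(I)\ge1-\delta$ from $\mathrm{opt}(I)\le\alpha+\delta$. This holds even if $I$ has no negations and every variable occurs exactly twice, in two different constraints.*

*Consequently, under the UGC and unless $\mathrm{NP}\subseteq\mathrm{BPP}$, the threshold of $\mathrm{MaxCSP}^{\pm}(\{P_\alpha\})$ equals $\alpha$, and so does its threshold at every degree $d\ge2$.*

The hardness proof passes through an intermediate problem, in which there are no copies and the degree is unbounded.

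**Definition 4.2 (Pattern instance).** A *pattern instance* $J$ is a list of tuples $(v_A)_{A\in\mathcal A}$ of Boolean variables. An assignment turns each tuple into a pattern. Let $\mathrm{star}(J)$ be the largest achievable fraction of stars, and let $\mathrm{score}(J)$ be the largest achievable average of $Q$.

The reductions are

$$\text{Unique Games}\ \longrightarrow\ \text{pattern instances}\ \longrightarrow\ \text{instances of degree two}.$$

We prove them in turn, beginning with the simpler one, and then give the algorithm.

### 4.1 From patterns to degree two

We use expander replacement [19], with the new variables placed on the edges of the expanders.

**Proposition 4.3 (From patterns to degree two).** *From a pattern instance $J$ one can construct in polynomial time an instance $I$ of $\mathrm{MaxCSP}(\{P_\alpha\})$ in which every variable occurs exactly twice, in different constraints, and*

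$$\mathrm{star}(J)\le\mathrm{opt}(I)\le\alpha+(1-\alpha)\,\mathrm{score}(J).$$

*Proof.* Put $\beta=2^{-j}$. For a variable $v$ of $J$, let $O_v$ be its set of occurrences, that is, the pairs $(c,A)$ such that the $c$-th tuple has $v$ in position $A$. Take the $j$-th power of a $d_0$-regular $\frac12$-expander on $O_v$, and let $H_v$ be its tensor product with the complete graph on $[2^j+1]$.

The complete graph has normalized eigenvalues $1$ and $-\beta$. So $H_v$ is an $r$-regular $\beta$-expander on the vertices $(c,A,i)$, where $(c,A)\in O_v$ and $i\in[2^j+1]$. The two ends of each edge have different values of $i$.

The variables of $I$ are the edges of all the graphs $H_v$. There is one constraint for each pair $(c,i)$. Its $r$ copies of coordinate $A$ are the $r$ edges at the vertex $(c,A,i)$. Each variable thus occurs exactly twice, in different constraints.

Given an assignment for $J$, give all edges of $H_v$ the value of $v$. Tuples that are stars yield perfect strings, which proves the first inequality.

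For the second, fix an assignment for $I$. Call a vertex *pure* if all its edges have the same value. Let $x_v\in\{0,1\}$ be a value taken by at least half of the pure vertices of $H_v$. Split the vertices of $H_v$ into three sets:

- the pure vertices $Y_v$ of value $x_v$;
- the pure vertices $X_v$ of the other value, which we call *wrong*;
- the remaining vertices $Z_v$.

No edge joins $X_v$ to $Y_v$, and $|X_v|\le|Y_v|$. If $X_v\neq\emptyset$, then (1) gives

$$1\le\beta^2\Big(1+\frac{|Z_v|}{|Y_v|}\Big)\Big(1+\frac{|Z_v|}{|X_v|}\Big)\le\beta^2\Big(1+\frac{|Z_v|}{|X_v|}\Big)^2 .$$

Since $\beta\le\frac12$, it follows that $|X_v|\le2\beta|Z_v|$. This also holds when $X_v$ is empty.

Consider a constraint $(c,i)$ reading the string $y$. Let $x^c$ be the pattern that the values $x_v$ give to the $c$-th tuple of $J$. If none of the $n$ vertices of the constraint is wrong, then $y^\wedge\le x^c\le y^\vee$, so (4) applies. Otherwise,

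$$G(y)\le1\le Q(x^c)-\tau\,\mathrm{Mis}(y)+2,$$

because $Q\ge-w$ and $w+\tau\le1$.

Let $m$ be the number of constraints with $\mathrm{Mis}(y)=1$. Every vertex that is not pure belongs to one of them, so $\sum_v|Z_v|\le nm$. Summing over all constraints,

$$\sum G(y)\ \le\ \sum Q(x^c)-\tau m+2\sum_v|X_v|\ \le\ \sum Q(x^c)-\tau m+4\beta nm .$$

The last two terms cancel, as $\tau=4\beta n$. So the average of $G$ is at most $\mathrm{score}(J)$. ∎

### 4.2 From Unique Games to patterns

The reduction is the usual composition with a long code test [15, 2]. Our test distribution is not pairwise independent. However, the score can be bounded using only its restrictions to independent families, and those are.

**Proposition 4.4 (From Unique Games to patterns).** *Assume the UGC. For every $\delta\in(0,1)$, it is NP-hard to distinguish pattern instances with $\mathrm{star}(J)\ge1-\delta$ from those with $\mathrm{score}(J)\le\delta$.*

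*Proof.* Fix a rational $\epsilon\in(0,\delta/2]$. Let $\mu$ be the distribution on patterns that, with probability $1-\epsilon$, is the star of a uniformly random point, and otherwise has independent $p$-biased coordinates. Its restriction to any independent family is pairwise independent, with marginals $p$ and full support.

Put $\xi=\delta/(2|\Omega|+4)$. Choose $d$ and $\kappa$ for which Theorem 3.1 holds for all these finitely many restrictions. Then choose

$$\zeta<\min\Big\{\frac{\delta}{2n},\ \frac{\delta\kappa^2}{16d}\Big\},$$

and take a unique game with alphabet $[R]$ that is hard for this $\zeta$.

The variables of $J$ are the pairs $(v,z)$, where $v$ is a right vertex and $z\in\{0,1\}^R$. A tuple of $J$ is sampled as follows.

1. Pick a uniformly random left vertex $u$. For each $A\in\mathcal A$, independently pick a random edge $uv_A$ at $u$.
2. Pick a matrix with rows $z_A\in\{0,1\}^R$, $A\in\mathcal A$, whose $R$ columns are independent samples from $\mu$.
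3. In position $A$ put the variable $(v_A,\ z_A\circ\pi_{uv_A}^{-1})$.

Since $n$ and $R$ are constants and $\mu$ is a fixed rational distribution, this distribution can be written as a list of polynomial length.

*Completeness.* Suppose that $\sigma$ satisfies a $1-\zeta$ fraction of the edges. Give $(v,z)$ the value $z_{\sigma(v)}$. If all $n$ sampled edges are satisfied, the resulting pattern is column $\sigma(u)$ of the matrix. So it is a star with probability at least $1-n\zeta-\epsilon\ge1-\delta$.

*Soundness.* Suppose that no labelling satisfies more than a $\zeta$ fraction of the edges. Write an assignment for $J$ as a collection of functions $F_v:\{0,1\}^R\to\{0,1\}$, and put

$$f_u(z)=\mathbb E_{uv}\,F_v(z\circ\pi_{uv}^{-1}),$$

where the expectation is over the edges at $u$. Call $u$ *influential* if $\mathrm{Inf}_i^{\le d}(f_u)\ge\kappa$ for some $i$.

Fewer than a $\delta/4$ fraction of the left vertices are influential. To see this, label each influential $u$ by such an $i$. Label each $v$ by a random $i'$ with $\mathrm{Inf}_{i'}^{\le d}(F_v)\ge\kappa/2$, if there is one; there are at most $2d/\kappa$ choices. By convexity, at least a $\kappa/2$ fraction of the edges at an influential $u$ have $\pi_{uv}(i)$ among the choices for $v$. A $\delta/4$ fraction of influential vertices would therefore yield a labelling that satisfies at least a $\delta\kappa^2/(16d)>\zeta$ fraction of the edges.

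Now condition on a vertex $u$ that is not influential. Let $\phi$ be the $p$-biased mean of $f_u$, and let $X$ be the random pattern obtained. Given the matrix, the bits $X_A$ are independent with means $f_u(z_A)$. Apply Theorem 3.1 to copies of $f_u$ and $1-f_u$. It shows that on any independent family, $X$ agrees with a prescribed string of $b_1$ ones and $b_0$ zeros with probability within $\xi$ of $\phi^{b_1}(1-\phi)^{b_0}$.

We use this three times. Lemma 3.3(2), a union bound over $\omega$, and (2) give

$$\mathbb E\,\mathrm{Star}(X)\le|\Omega|\big(\phi^a(1-\phi)^a+\xi\big)\le|\Omega|\,4^{L-a}\phi^L+|\Omega|\xi\le\tfrac w2\phi^L+|\Omega|\xi .$$

A union bound over the $M$ independent families of size $L$ gives

$$s\,\mathbb E\,\mathrm{Rich}(X)\le\tfrac w2(\phi^L+\xi).$$

The family from Lemma 3.3(1) gives

$$w\,\mathbb E\,\mathrm{Thin}(X)\ge w(\phi^L-\xi).$$

The terms in $\phi^L$ cancel, so $\mathbb E\,Q(X)\le(|\Omega|+2)\xi=\delta/2$. For influential $u$ we use $Q\le2$. Altogether $\mathrm{score}(J)\le\delta/2+2\cdot\delta/4=\delta$. ∎

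Propositions 4.3 and 4.4 prove item 2 of Theorem 4.1.

### 4.3 From vectors to assignments

A solution of the *basic SDP* [20] consists of unit vectors $u_0$ and $u_v$, one for each variable $v$, together with a distribution on the assignments to the variables of each constraint. Each of these distributions must satisfy

$$\mathbb E(2x_v-1)=\langle u_0,u_v\rangle,\qquad \mathbb E(2x_v-1)(2x_{v'}-1)=\langle u_v,u_{v'}\rangle .$$

The value of the solution is the average expected payoff of the constraints, and the optimal value is at least $\mathrm{opt}(I)$. For a literal $\ell$ we put $u_\ell=\pm u_v$ according to its sign. Its *marginal* is $m_\ell=(1+\langle u_0,u_\ell\rangle)/2$.

The rounding combines a random threshold on the marginals with a biased form of hyperplane rounding [10]. Let $\Phi$ be the standard normal distribution function.

**Definition 4.5 (The rounding).** Independently pick a uniform $\theta\in[\theta_0,2\theta_0]$, a standard Gaussian vector $g$, and a uniform bit $b$. For each literal $\ell$ put

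$$\sigma_\ell=m_\ell-\tfrac12+\tfrac15\big(\Phi(\langle g,u_\ell\rangle)-\tfrac12\big).$$

Let $\rho_\ell=1$ if $\sigma_\ell>0$, and $\rho_\ell=0$ otherwise. Give $\ell$ the value

$$\begin{cases}0&\text{if } m_\ell<\theta,\\ 1&\text{if } m_\ell>1-\theta,\\ \rho_\ell\oplus b&\text{otherwise.}\end{cases}$$

Each $\sigma_\ell$ is uniform on an interval of length $\frac15$, and it changes sign when $\ell$ is negated. So, almost surely, complementary literals receive complementary values. Note also that $\rho_\ell=0$ whenever $m_\ell\le\frac25$.

**Proposition 4.6 (From vectors to assignments).** *Consider a constraint of $\mathrm{MaxCSP}^{\pm}(\{P_\alpha\})$. Let $\lambda$ be the distribution of its string of literal values in a solution of the basic SDP, and let $Y$ be the string produced by the rounding. Then $\mathbb E\,P_\alpha(Y)\ge\alpha\,\mathbb E_\lambda P_\alpha$.*

*Proof.* Let $\eta$ be the $\lambda$-probability of the strings that are not perfect. On these strings $G\le s\le\frac12$, so

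$$\mathbb E_\lambda P_\alpha\le1-(1-\alpha)\eta/2 .$$

It therefore suffices to show that $\mathbb E\,G(Y)\ge-\alpha\eta/2$. For every $y$, perfect or not, $G(y)\ge s\,\mathrm{Rich}(y^\wedge)-w\,\mathrm{Thin}(y^\vee)-\tau\,\mathrm{Mis}(y)$. So it is enough to prove the two bounds

$$w\,\mathbb E\,\mathrm{Thin}(Y^\vee)\le\alpha\eta/4,\tag{5}$$

$$\tau\,\mathbb E\,\mathrm{Mis}(Y)-s\,\mathbb E\,\mathrm{Rich}(Y^\wedge)\le\alpha\eta/4 .\tag{6}$$

For $\omega\in\Omega$, let $\nu(\omega)$ be the $\lambda$-probability of the perfect string given by the star of $\omega$. Then $\nu(\Omega)\le1$, and the literal in position $(A,i)$ satisfies

$$\nu(A)\le m_{A,i}\le\nu(A)+\eta,\qquad \|u_{A,i}-u_{A,1}\|^2=4\,\lambda(y_{A,i}\ne y_{A,1})\le4\eta .\tag{7}$$

*Proof of (5).* A literal of value $1$ has marginal at least $\theta_0$. If $\mathrm{Thin}(Y^\vee)=1$, then by (7) there is a thin family of $L$ sets, each of $\nu$-measure at least $\theta_0-\eta$. The measures of a thin family sum to at most $2$. Hence $L(\theta_0-\eta)\le2$, that is, $\eta\ge\theta_0/2$. The left side of (5) is thus at most $2w\eta/\theta_0=\alpha\eta/4$.

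*Proof of (6).* There are three cases.

**Case 1: $\eta\ge\eta_0$.** The left side of (6) is at most $\tau$, and $\tau\le\alpha\eta/4$ by (3).

**Case 2: all marginals in the constraint are at most $\frac25$.** Each literal receives $0$ if its marginal is below $\theta$, and $b$ otherwise. By (7), two copies of $A$ can differ only if $\theta\in[\nu(A),\nu(A)+\eta]$. So $\mathbb E\,\mathrm{Mis}(Y)\le n\eta/\theta_0$, and (6) follows from (3).

**Case 3: $\eta<\eta_0$, and some marginal $m_{A,i}$ exceeds $\frac25$.** We show that $\mathbb E\,\mathrm{Rich}(Y^\wedge)\ge\frac14$. This suffices because $\tau\le s/4$.

Since $\eta_0\le\gamma^2<\frac1{15}$, we have $\nu(A)\ge\frac13$. Lemma 3.3(3) gives an independent family $\mathcal B$ of $2L$ sets, each of measure at least $1/(3k)>2\theta_0$. In particular, all copies of these sets have marginal above $\theta$.

Let $\mathcal E$ be the event that the following hold for every $B\in\mathcal B$:

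- (a) $1-\theta\notin[\nu(B),\nu(B)+\eta]$;
- (b) $|\sigma_{B,1}|>2\gamma$;
- (c) $|\langle g,u_{B,i}-u_{B,1}\rangle|\le\gamma$ for all $i\in[r]$.

This event depends only on $\theta$ and $g$. By union bounds, (a), (b) and (c) fail with probability at most, respectively,

$$\frac{2L\eta_0}{\theta_0}\le\frac{L^2\gamma^2}2<\frac16,\qquad 2L\cdot20\gamma=\frac16,\qquad 2Lr\cdot2e^{-\gamma^2/(8\eta_0)}=\frac16 .$$

The last bound uses (7) and the Gaussian tail inequality. Hence $\Pr[\mathcal E]\ge\frac12$.

Assume that $\mathcal E$ holds, and let $B\in\mathcal B$. Since $\Phi$ is $1$-Lipschitz, (7) and (c) give

$$|\sigma_{B,i}-\sigma_{B,1}|\le\eta+\gamma\le2\gamma .$$

By (b), all copies of $B$ then have the same value of $\rho$. By (a), either all of them have marginal above $1-\theta$, or none does. In both cases, for at least one of the two values of $b$, all copies of $B$ receive $1$.

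So for one of the two values of $b$, at least $L$ members of $\mathcal B$ belong to $Y^\wedge$. Therefore $\mathbb E\,\mathrm{Rich}(Y^\wedge)\ge\frac12\Pr[\mathcal E]\ge\frac14$. ∎

Averaging over the constraints, the rounding has expected value at least $\alpha$ times the value of the SDP solution. The SDP can be solved, and the rounding sampled, up to an arbitrarily small additive error in polynomial time. Since $\mathrm{opt}(I)\ge\alpha/2$, this proves item 1 of Theorem 4.1 and completes its proof.

## 5 Conclusion

Theorem 4.1 shows that no general theorem can promise a gain over the approximation threshold at bounded degree, even for Boolean CSPs closed under negations. The gains in [11, 7, 9] must therefore depend on properties of the particular constraints.

Two questions remain. Our counterexample with negations takes fractional values, and our counterexample with predicates has no negations. We do not know whether bounded degree always helps for *predicates* applied to literals. The proof of Proposition 4.6 needs strings that are not perfect to be worth less than perfect ones while still having positive payoff, and a predicate cannot provide this. Second, the arity of $P_\alpha$ is enormous, and we made no attempt to reduce it. It would be interesting to know the least arity at which bounded degree can fail to help.
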